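\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,natbib}
\newcommand{\E}{\mathsf{E}}
\newcommand{\var}{\mathsf{var}}
\newcommand{\V}{\mathscr{V}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Optimal Stepped Wedge Designs for Clusters of Unequal Size:\\ Exact Solutions and Sharp Efficiency Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When the clusters in a Stepped Wedge Design differ in size, the precision of the trial depends on which clusters go to which sequences. Matthews (2020) optimized an approximation to this precision for fixed numbers of clusters per sequence, and left the unrestricted problem open. Here the exact variance is used. If clusters may be shared between sequences, the unrestricted optimum has a closed form for any sizes: the largest clusters occupy the middle sequences and the smallest the outer ones. An explicit allocation of whole clusters retains at least a fraction $1-p_{\max}^2$ of this optimal precision, where $p_{\max}$ is the proportion of individuals in the largest cluster. For any prescribed numbers of clusters per sequence, the optimal design is shown to have a layered form, and the loss from keeping clusters whole is of order $(p_{\max}-p_{\min})^2$. Both bounds are sharp for every number of sequences. The best cluster-balanced design has worst-case efficiency $0.616$. The results cover cross-sectional and closed-cohort trials.
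\end{abstract}

\noindent Key words {\it Closed-cohort design; Cluster randomized trial; Optimal design; Stepped wedge design; Systematic sampling; Unequal cluster sizes.}

\section{Introduction}

A Stepped Wedge Design (SWD) follows $C$ clusters over $T$ periods, during which each cluster moves once from treatment A to treatment B. In the classic form there are $S=T-1\ge2$ sequences, and sequence $\ell$ receives B in the last $\ell$ periods. The design problem is to allocate clusters to sequences so as to minimize the variance of the estimated treatment effect $\widehat\theta$, usually under the model of \citet{HH}.

The problem is well understood for clusters of equal size. \citet{Lawrie} found the optimal proportions for the sequences, \citet{Li} did so for closed cohorts, and \citet{GH} gave an algorithm for a finite number of clusters. For equally weighted units in a fixed-effects model, \citet{Xiong} showed that rounding the optimal proportions costs a factor $1+O(C^{-2})$. \citet{PR} treat the rounding of designs in general, and \citet{Watson} review the methods used for cluster trials.

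Less is known when sizes differ. \citet{Girling} considered trials with the same mixture of sizes on every sequence. \citet{Martin} and \citet{Ouyang} studied by simulation how power varies between allocations, and \citet{Harrison} gave a variance formula and algorithms for finding the extremes of power. \citet{PS} optimize staircase designs in which each sequence has its own cluster size. They also refer to a 2026 study of SWDs with unequal sizes, which I have not seen.

The closest work is \citet{Matthews}. He approximated the variance through a linear regression across clusters, with slope $W\beta$ in his notation. For fixed numbers of clusters per sequence, the approximation is optimized by placing a proportion $W\beta$ of the individuals on each inner sequence. He observed that, when these numbers are free, it helps to move small clusters to the outer sequences, but he expected a general solution to be difficult. The difficulty is that the proportions of individuals and of clusters cannot be chosen independently.

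The present paper removes the approximation, solves the unrestricted problem for divisible clusters, and determines exactly how much can be lost because real clusters are indivisible. Cluster sizes and the intra-class correlation (ICC) are taken as known, and no other assumption is made about them. Section~\ref{s:var} gives the variance, and Section~\ref{s:opt} gives the designs and the main result, Theorem~\ref{t:whole}. Sections~\ref{s:num} and~\ref{s:prac} contain examples and practical remarks, Section~\ref{s:cohort} treats closed cohorts, and Section~\ref{s:disc} discusses what remains. Proofs are in the Appendices.

\section{Expression for the variance of $\widehat\theta$}\label{s:var}

\subsection{Allocations and divisible designs}

Cluster $i$ contributes $N_i$ individuals in each period, and the clusters are numbered so that $N_1\ge\dots\ge N_C$. The outcome for individual $k$ in period $t$ is
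\[
Y_{itk}=\mu_t+X_{it}\theta+\alpha_i+\epsilon_{itk},
\]
where $\mu_t$ is a period effect and $X_{it}$ indicates treatment B. The terms $\alpha_i$ and $\epsilon_{itk}$ are independent, with mean zero and variances $\tau^2$ and $\sigma_e^2>0$. The ICC is $\rho=\tau^2/(\tau^2+\sigma_e^2)$. With $\lambda=(1-\rho)/\rho$ and $N=\sum N_i$, define
\[
p_i=\frac{N_i}{N},\qquad w_i=\frac{N_i}{\lambda+N_iT},\qquad q_i=p_iw_i,\qquad r_i=p_i-Tq_i,
\]
taking $w_i=0$ if $\rho=0$. Put $W=\sum q_i$ and $R=\sum r_i=1-TW$. Note that $T^{-1}>w_1\ge\dots\ge w_C$.

Let $D_\ell\in\{0,1\}^T$ be the treatment vector of sequence $\ell$, and let $z_\ell=\ell-T/2$. A \emph{design} is a non-negative matrix $\xi=(\xi_{i\ell})$ whose rows sum to one, $\xi_{i\ell}$ being the share of cluster $i$ on sequence $\ell$. An \emph{allocation} is a design whose entries are all 0 or 1, so that clusters are kept whole. Write
\[
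P_\ell=\sum_i\xi_{i\ell}p_i,\qquad Q_\ell=\sum_i\xi_{i\ell}q_i,\qquad k_\ell=C^{-1}\sum_i\xi_{i\ell}.
\]
The vectors $P=(P_\ell)$ and $K=(k_\ell)$ are the proportions of individuals and of clusters on the sequences.

The cluster-period means of cluster $i$ have inverse dispersion matrix $\sigma_e^{-2}N_i(I-w_iJ)$, where $J$ is the $T\times T$ matrix of ones. Under generalized least squares, the scaled precision $\sigma_e^2/\{N\var(\widehat\theta)\}$ of an allocation is therefore exactly
\begin{equation}\label{e:def}
\V(\xi)=\min_{m\in\mathbb R^T}\sum_{i,\ell}\xi_{i\ell}\,p_i\,(D_\ell-m)^T(I-w_iJ)(D_\ell-m).
\end{equation}
The same formula defines $\V$ for every design. It is the scaled precision of a trial with many copies of each cluster, distributed over the sequences according to $\xi$. Appendix A shows that
\begin{equation}\label{e:V}
\V(\xi)=\frac T4-\sum_\ell Q_\ell z_\ell^2-|\Pi\bar D|^2-\frac{h^2}{TR},
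\end{equation}
where $\Pi=I-J/T$, $\bar D=\sum_\ell P_\ell D_\ell$ and $h=\sum_{i,\ell}\xi_{i\ell}r_iz_\ell$. This is a rearrangement of the exact expression from which Matthews starts.

\subsection{Symmetric designs}

By \eqref{e:V}, $\V$ is concave in $\xi$. It is also unchanged when sequences $\ell$ and $T-\ell$ are interchanged for all $\ell$ \citep{KF}. Averaging a design with this mirror image gives a \emph{symmetric} design which is at least as good.

Let $\mathcal J$ be the set of positive integers among $S-2,S-4,\dots$. The \emph{$j$ middle sequences} are those with $|z_\ell|<j/2$. Let $\pi_j$ and $\varphi_j$ be the sums of $P_\ell$ and of $Q_\ell$ over these sequences. For a symmetric design, \eqref{e:V} becomes
\begin{equation}\label{e:sym}
\V=\V_0+\sum_{j\in\mathcal J}\left(j\varphi_j-\tfrac12\pi_j^2\right),\qquad \V_0=\tfrac14(S-1)\{1-(S-1)W\}.
\end{equation}

\section{Optimal and efficient designs}\label{s:opt}

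\subsection{Unrestricted designs}

Arrange the individuals along $(0,1]$ in decreasing order of cluster size. Cluster $i$ then occupies $(u_{i-1},u_i]$, where $u_i=p_1+\dots+p_i$, and we set $w(u)=w_i$ on this interval. Define
\begin{equation}\label{e:pistar}
\pi_j^*=\max_i\,\min(u_i,\,jw_i),\qquad j\in\mathcal J.
\end{equation}
The \emph{nested design} is the symmetric design which, for every $j\in\mathcal J$, places exactly the individuals in $(0,\pi_j^*]$ on the $j$ middle sequences.

\begin{theorem}\label{t:free}
The nested design maximizes $\V$ over all designs. The maximum is
\begin{equation}\label{e:Vstar}
\V^*=\V_0+\sum_{j\in\mathcal J}\int_0^1\{jw(u)-u\}_+\,du ,
\end{equation}
and all optimal designs have the same $P$.
\end{theorem}

The proof is in Appendix B. If every $w_i$ equals $w$, then $\pi_j^*=jw$, which is the result of \citet{Lawrie}. In that case $\V^*$ equals
\begin{equation}\label{e:v}
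v(w)=\tfrac1{12}(S-1)\{3-3(S-1)w+S(S-2)w^2\}.
\end{equation}
Increasing any $w_i$ cannot increase \eqref{e:def}. Hence $v$ is non-increasing on $[0,T^{-1})$, and $v(w_1)\le\V^*$ for any cluster sizes.

\subsection{Prescribed numbers of clusters}

Now fix $K$, with each $Ck_\ell$ an integer, and let $\V_K^*$ be the maximum of $\V$ over designs with this $K$. By \eqref{e:V}, this is the value of a concave quadratic programme.

Call a design \emph{layered about} $s\in\mathbb R$ if the following holds whenever $|z_{\ell'}-s|<|z_\ell-s|$: there are no clusters $i<i'<i''$ with $\xi_{i\ell}$, $\xi_{i'\ell'}$ and $\xi_{i''\ell}$ all positive. Apart from ties in distance, this says that the sequence farthest from $s$ takes a run of consecutive clusters, the next takes a run of those remaining, and so on. Similar structures arise in optimal partitioning \citep{HR} and martingale transport \citep{BJ}.

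More can be said if $K$ is symmetric, that is, if $k_\ell=k_{T-\ell}$ for all $\ell$. Let $C_j$ be the number of clusters required outside the $j$ middle sequences. Represent cluster $i$ by the interval $(i-1,i]$, and consider the \emph{window} $(y,y+C_j]$, where $0\le y\le C-C_j$. Let $\pi_j(y)$ and $\varphi_j(y)$ be the totals of the $p_i$ and of the $q_i$ outside the window, with cut clusters counted pro rata.

\begin{theorem}\label{t:K}
(a) For every $K$, some layered design attains $\V_K^*$. If $\rho>0$ and the sizes are distinct, every design which attains it is layered about its own value of $h/R$.

(b) If $K$ is symmetric, then
\[
\V_K^*\le\V_0+\sum_{j\in\mathcal J}\max_y\left\{j\varphi_j(y)-\tfrac12\pi_j(y)^2\right\}.
\]
Equality holds if the maximizing windows can be chosen to lie one inside another, and so always holds for $S\le4$.
\end{theorem}

The best window is easily located. With $i=\lceil y\rceil$ and $i'=i+C_j$, the derivative of the expression in braces is $(p_i-p_{i'})\{j\gamma(y)-\pi_j(y)\}$, where
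\begin{equation}\label{e:chord}
\gamma(y)=\frac1T\left\{1-\frac{\lambda^2}{(\lambda+N_iT)(\lambda+N_{i'}T)}\right\}.
\end{equation}
As $y$ increases, $\gamma(y)$ falls and $\pi_j(y)$ rises. The window should therefore start at $y=0$ and move to the right for as long as $\pi_j(y)<j\gamma(y)$. This is the exact counterpart of Matthews' rule $\pi_j=jW\beta$. His regression slope of $q_i$ on $p_i$ is replaced by the slope of the chord between the two ends of the window.

\subsection{Allocations of whole clusters}

No allocation can exceed $\V^*$, or $\V_K^*$ if $K$ is prescribed. It remains to see how closely these values can be approached.

Let $\zeta(u)$ be the value of $|z_\ell|$ which the nested design assigns to the individual at position $u$. For $0<f<1$, the \emph{alternating allocation} puts cluster $i$ on the sequence with
\begin{equation}\label{e:alt}
z_\ell=\begin{cases}\phantom{-}\zeta(u_{i-1}+fp_i)& i\text{ odd},\\ -\zeta(u_i-fp_i)& i\text{ even}.\end{cases}
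\end{equation}
Thus the clusters are dealt, in order of size, to the two halves of the design in turn, working outwards from the middle. The allocation changes with $f$ only when one of the arguments of $\zeta$ crosses some $\pi_j^*$. Ignoring those values of $f$, there are at most $\lceil S/2\rceil$ alternating allocations.

\begin{theorem}\label{t:whole}
For every $S\ge2$, every $0\le\rho<1$ and all cluster sizes, the following hold.

(a) The best alternating allocation satisfies
\[
\V\ \ge\ \V^*-p_1^2\,v(w_1)\ \ge\ (1-p_1^2)\,\V^*.
\]

(b) For every $K$, some allocation with exactly $Ck_\ell$ clusters on each sequence $\ell$ satisfies
\[
\V\ \ge\ \V_K^*-(p_1-p_C)^2\,v(w_1).
\]

Both bounds are sharp for every $S$. If the sizes are equal, $\rho>0$, and the optimal $P$ is such that $(C-1)P$ has integer entries, then no allocation exceeds $(1-p_1^2)\V^*$. If $\rho=0$, $K$ is uniform and $N_2=\dots=N_C$, then no allocation with this $K$ exceeds the bound in (b).
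\end{theorem}

The proof, in Appendix C, obtains both allocations from one form of systematic sampling \citep{Madow}. The main step shows that the expected loss is at most $p_1^2$, or $(p_1-p_C)^2$, times the precision of an optimal design for clusters of equal size.

The guarantee in (a) involves neither $S$ nor $\rho$. For example, if no cluster contains more than a tenth of the individuals, then the best alternating allocation is at least 99\% efficient.

\subsection{Cluster-balanced designs}

Suppose that $S$ divides $C$, and write $\V^*_{\rm bal}$ for $\V_K^*$ when every $k_\ell=1/S$.

\begin{theorem}\label{t:bal}
(a) Some cluster-balanced allocation has
\[
\V\ \ge\ \left\{1-\frac{3S}{2T}(p_1-p_C)^2\right\}\V^*_{\rm bal},
\]
and for each $S$ the constant $3S/(2T)$ is the smallest possible.

(b) The infimum of $\V^*_{\rm bal}/\V^*$ over $S$, $\rho$ and the cluster sizes is
\[
\eta=\min_{0\le y\le1}\frac{2-y}{3-3y^2+y^3}=0.616\ldots
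\]
\end{theorem}

The proof is in Appendix D. Replicating the clusters leaves $\V^*_{\rm bal}$ and $\V^*$ unchanged and sends $p_1$ to zero. By Theorem~\ref{t:whole}, the ratio $\eta$ is therefore also approached by allocations of whole clusters. The worst case has many sequences, and about a third of the individuals in a few very large clusters.

\section{Some numerical results}\label{s:num}

Three examples from \citet{Matthews} are used. The renal replacement therapy (RRT) trial has $S=3$, $\lambda=9$ and sizes $6,6,6,4,4,2$. His artificial example has $S=4$, $\lambda=50$, four clusters of size 20 and four of size 10. Table~\ref{tab} gives the results for these two, with sequences separated by semicolons.

\begin{table}[ht]
\centering\small
\caption{The optimum over designs, the lower bound of Theorem~\ref{t:whole}, and the best allocation produced by the rounding in its proof.}\label{tab}
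\begin{tabular}{ll|cclc}
Trial&$K$&Optimum&Bound&Allocation&$\V$\\\hline
RRT&free&0.3455&0.3302&6,4,2;\,6;\,6,4&0.3426\\
&balanced&0.3374&0.3305&6,4;\,4,2;\,6,6&0.3360\\
Artificial&free&0.5106&0.4971&20,10,10;\,20;\,20;\,20,10,10&0.5083\\
&balanced&0.4861&0.4827&20,20;\,10,10;\,10,10;\,20,20&0.4861
\end{tabular}
\end{table}

In the RRT trial the optimal proportion of individuals on the middle sequence is $2/11=0.182$ when $K$ is free, and $0.225$ under cluster balance. The regression approximation gives $0.216$. The alternating allocation is 99\% efficient, although it is not quite the best: the allocation $(4,4,2;6;6,6)$, found by Matthews by enumeration, has $\V=0.3433$.

The artificial example shows that the regression-based $P$ can be suboptimal when $K$ is free, as Matthews suspected. It has $\pi_2=1/3$, and no design with that $P$ exceeds $0.5083$, whereas $\pi_2^*=4/15$. With ten clusters of each size, $\V^*=0.5106$ is attained by whole clusters: put two large clusters on each inner sequence, and three large and five small clusters on each outer sequence.

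The third example is the Expedited Partner Therapy trial, with $S=4$, $\lambda=276$ and 22 clusters, of mean size 495.2 and maximum size 1918. Here $p_1=0.176$, so Theorem~\ref{t:whole} guarantees an efficiency of 96.9\% from one of only two allocations. Using the reported $W=0.1816$, equation \eqref{e:Vstar} gives $\V^*\le\V_0+2w_1^2\approx0.417$. The best of Matthews' $10^6$ random allocations had approximate value $0.413$, so little could have been gained by searching further.

\section{Some practical considerations}\label{s:prac}

Calculating $\V^*$ and the alternating allocations requires only sorting and cumulative sums. An equally simple rule for the very best allocation should not be expected. When $\rho=0$, an allocation attains $\V^*$ if and only if it puts half of the individuals on each of sequences 1 and $S$. Deciding whether this can be done is the NP-complete partition problem \citep{Karp}.

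An optimal design links the time of crossover to cluster size, and leaves little room for randomization. It therefore leans on the assumption that the period and treatment effects do not vary with size. Matthews' proposal, to randomize among all allocations above a threshold of efficiency, remains sensible. Equations \eqref{e:V} and \eqref{e:Vstar} now provide an exact measure of efficiency for this purpose, and Theorem~\ref{t:whole} shows that any threshold up to $1-p_1^2$ can be met.

\section{Extension to closed-cohort SWDs}\label{s:cohort}

If the same individuals are measured in every period, the model gains an individual random effect of variance $\omega^2$. The dispersion matrix of the cluster-period means is then $(\tau^2+\omega^2/N_i)J+\sigma_e^2I/N_i$. Equation \eqref{e:def} holds with
\[
w_i=\frac{N_i\tau^2+\omega^2}{\sigma_e^2+T(N_i\tau^2+\omega^2)},
\]
and $r_i=r(p_i)$, where
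\begin{equation}\label{e:r}
r(p)=\frac{c_0\,p}{1+\nu p},\qquad c_0=\frac{\sigma_e^2}{\sigma_e^2+T\omega^2},\qquad \nu=\frac{NT\tau^2}{\sigma_e^2+T\omega^2}.
\end{equation}
The proofs use only the form \eqref{e:r}, with $0<c_0\le1$ and $\nu\ge0$. All four theorems therefore carry over, with the extremal cases taken at $\omega=0$. In \eqref{e:chord}, the fraction inside the braces becomes $c_0/\{(1+\nu p_i)(1+\nu p_{i'})\}$.

A cluster-by-period random effect of variance $\upsilon^2$ can also be included. Its effect on the dispersion matrix is to replace $N_i$ by $N_i\sigma_e^2/(\sigma_e^2+N_i\upsilon^2)$ and $\tau^2$ by $\tau^2-\omega^2\upsilon^2/\sigma_e^2$. The results apply with these values whenever the latter is non-negative, which is always so in a cross-sectional trial.

\section{Discussion}\label{s:disc}

The proportions of individuals and of clusters need not be reconciled directly. Working with shares of clusters makes the exact problem concave, and Theorem~\ref{t:whole} gives the exact worst-case cost of returning to whole clusters. Cluster balance costs 2--5\% in the examples of Table~\ref{tab}, but Theorem~\ref{t:bal} shows that the cost can approach 38\%. It is worth comparing $\V^*_{\rm bal}$ with $\V^*$ before imposing it.

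For prescribed $K$, the explicit solution given here covers symmetric $K$ with windows lying one inside another. In other cases a quadratic programme must be solved to find $\V_K^*$, although the layered form and the sharp bound still hold. Correlations which decay over time, and sizes which vary between periods, are not covered.

\newpage
\renewcommand{\theequation}{A-\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendices}

Throughout, $n=S-1=T-2$. The function $r$ is as in \eqref{e:r}, so that $q_i=q(p_i)$, where $q(p)=\{p-r(p)\}/T$ is convex, and strictly convex if $\nu>0$. The $p_i$ may be any positive reals, in non-increasing order, with sum one.

\section*{Appendix A: {\large evaluating $\V$}}

Since $p_i(I-w_iJ)=p_i\Pi+r_iJ/T$, the sum in \eqref{e:def} is
\[
\sum_{i,\ell}\xi_{i\ell}\left\{p_i|\Pi(D_\ell-m)|^2+T^{-1}r_i(\ell-1^Tm)^2\right\}.
\]
The two parts can be minimized separately, at $\Pi m=\Pi\bar D$ and $1^Tm=T/2+h/R$. The minimum is
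\[
\sum_\ell P_\ell|\Pi D_\ell|^2-|\Pi\bar D|^2+T^{-1}\Big(\sum_{i,\ell}\xi_{i\ell}r_iz_\ell^2-h^2/R\Big).
\]
Substituting $|\Pi D_\ell|^2=T/4-z_\ell^2/T$ and $r_i=p_i-Tq_i$ gives \eqref{e:V}.

For a symmetric design, $h=0$ and $1^T\bar D=T/2$. Also $|\bar D_t-\frac12|=\frac12\pi_{|T+1-2t|}$, where $\pi_S=1$ and $\pi_0=0$. Hence $|\Pi\bar D|^2=\frac12+\frac12\sum_{j\in\mathcal J}\pi_j^2$. Finally, $z_\ell^2=n^2/4-\sum_{j\in\mathcal J}j\,1\{|z_\ell|<j/2\}$, and \eqref{e:sym} follows. We shall also use $\sum_{j\in\mathcal J}j^2=S(S-1)(S-2)/6$.

\subsubsection*{The case $w_i=w$}

Here the minimum in \eqref{e:def} is at $m=\bar D$. The quadratic form can be written as
\[
y^T(I-wJ)y=(1-Tw)\sum_ty_t^2+w\sum_{t<t'}(y_{t'}-y_t)^2 .
\]
Each $y_t$, and each $y_{t'}-y_t$ with $t<t'$, takes only the values 0 and 1 on the vectors $D_\ell$. With $\psi(d)=d(1-d)$, it follows that $\V=\Phi(\bar D)$, where
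\begin{equation}\label{a:Phi}
\Phi(y)=(1-Tw)\sum_t\psi(y_t)+w\sum_{t<t'}\psi(y_{t'}-y_t).
\end{equation}
As the design varies, $\bar D$ ranges over the whole simplex $0=y_1\le y_2\le\dots\le y_T=1$.

\section*{Appendix B: {\large designs which maximize $\V$}}

\subsection*{Proof of Theorem~\ref{t:free}}

It is enough to maximize over symmetric designs. Because $w(u)$ is non-increasing, $\varphi_j\le\int_0^{\pi_j}w(u)\,du$. Therefore
\[
j\varphi_j-\tfrac12\pi_j^2\le\int_0^{\pi_j}\{jw(u)-u\}\,du\le\int_0^1\{jw(u)-u\}_+\,du.
\]
The function $jw(u)-u$ is decreasing, and changes sign at $\pi_j^*$. Both inequalities are thus equalities if the $j$ middle sequences receive exactly $(0,\pi_j^*]$. As $\pi_j^*$ is non-decreasing in $j$, this can be arranged for all $j$ at once, and \eqref{e:sym} gives \eqref{e:Vstar}.

The successive differences of $\Pi\bar D$ are the $P_\ell$. So, by \eqref{e:V}, the average of two optimal designs with different $P$ would be strictly better than either. \qed

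\subsection*{Proof of Theorem~\ref{t:K}}

(a) Suppose first that $\nu>0$ and the sizes are distinct. Let $\xi$ be optimal for $K$, and put $s=h/R$. Suppose that the layering condition fails for $\ell,\ell'$ and $i<i'<i''$. Write $p_{i'}=\vartheta p_i+(1-\vartheta)p_{i''}$, with $0<\vartheta<1$. Strict convexity gives $d=\vartheta q_i+(1-\vartheta)q_{i''}-q_{i'}>0$.

Move shares $\varepsilon\vartheta$ of cluster $i$ and $\varepsilon(1-\vartheta)$ of cluster $i''$ from $\ell$ to $\ell'$, and move a share $\varepsilon$ of cluster $i'$ from $\ell'$ to $\ell$. This preserves $K$ and $P$, transfers $\varepsilon d$ from $Q_\ell$ to $Q_{\ell'}$, and increases $h$ by $T\varepsilon d(z_\ell-z_{\ell'})$. By \eqref{e:V}, the derivative of $\V$ at $\varepsilon=0$ is $d\{(z_\ell-s)^2-(z_{\ell'}-s)^2\}>0$, which contradicts optimality.

In general, approximate the parameters by ones with $\nu>0$ and strictly decreasing sizes. The set of designs with the given $K$ is compact and does not depend on these parameters. Choose a subsequence along which the optimal designs converge and the ordering of the distances $|z_\ell-s|$, including ties, is constant. The limit is optimal by continuity. It is layered about any $s$ from the subsequence, because an entry which is positive in the limit is eventually positive.

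(b) Some optimal design is symmetric. Fix $j$, and consider the shares which this design places outside the $j$ middle sequences. They sum to $C_j$, and we may assume $C_j>0$. Their total of the $p_i$ lies between the totals for the first and last windows, so some window has the same total.

Let $L$ be the chord of $q$ through the values of $p$ for the first and last clusters meeting this window, or the tangent if these values coincide. Then $q(p_i)-L(p_i)$ is non-positive for clusters inside the window, zero for clusters cut by it, and non-negative for the rest. The window therefore minimizes the total of $q(p_i)-L(p_i)$ over all choices of shares. The totals of $L(p_i)$ agree, so $\pi_j(y)=\pi_j$ and $\varphi_j(y)\ge\varphi_j$. The inequality now follows from \eqref{e:sym}.

Windows lying one inside another define a symmetric design with the required $K$, and this design attains the bound. \qed

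\section*{Appendix C: {\large allocations of whole clusters}}

\subsection*{Systematic rounding}

For part (a) of Theorem~\ref{t:whole}, let $\xi$ be the nested design and let $s=0$. For part (b), let $\xi$ be optimal for $K$ and layered about $s$. For $k=0,\dots,C$ define $n_\ell(k)=\sum_{i\le k}\xi_{i\ell}$ and
\[
x_0(k)=-\sum_{z_\ell<s}n_\ell(k)-\tfrac12\sum_{z_\ell=s}n_\ell(k),\qquad x_\ell(k)=x_{\ell-1}(k)+n_\ell(k).
\]
Let $U$ be uniform on $(0,1)$, and let $\hat n_\ell(k)$ be the number of points of $U+\mathbb Z$ in the interval $I_\ell(k)=(x_{\ell-1}(k),x_\ell(k)]$. Then $\E\hat n_\ell(k)=n_\ell(k)$. Also $\sum_\ell\hat n_\ell(k)=k$, since the intervals together form one of length $k$.

We claim that $\hat n_\ell(k)$ is non-decreasing in $k$. If $z_\ell=s$, then $I_\ell(k)$ is centred at zero and grows with $k$. Otherwise, the endpoint of $I_\ell(k)$ nearer to zero depends only on the $n_{\ell'}(k)$ with $|z_{\ell'}-s|<|z_\ell-s|$. Unused sequences can be ignored, so let $i$ and $i''$ be the first and last clusters with a share on $\ell$. The interval is empty for $k<i$.
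\begin{itemize}
\item In case (a), no cluster after $i$ has a share on a sequence nearer the middle. The endpoint is therefore fixed for $k\ge i$, and the interval grows.
\item In case (b), layering fixes the endpoint for $i\le k<i''$, so the interval grows over this range. For $k\ge i''$ it has the integer length $Ck_\ell$. It then contains exactly $Ck_\ell$ points, which is at least as many as at any earlier stage.
\end{itemize}
This proves the claim. It follows that $\hat\xi_{k\ell}=\hat n_\ell(k)-\hat n_\ell(k-1)$ is an allocation with $\E\hat\xi=\xi$. In case (b) it has the prescribed $K$.

In case (a), $\hat\xi$ is an alternating allocation or its mirror image. Indeed, the growing intervals $I_\ell(k)$ partition $(-k/2,k/2]$, so cluster $k$ goes to the sequence whose final interval contains the lattice point of modulus between $(k-1)/2$ and $k/2$. For $0<f<1$, the point $\pm(k-1+f)/2$ belongs to the sequence with $z_\ell=\pm\zeta(u_{k-1}+fp_k)$. Thus $U<\frac12$ gives \eqref{e:alt} with $f=2U$, and $1-U$ gives its mirror image.

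Let $e(\alpha)$ be the fractional part of $\alpha-U$, and let $\|\cdot\|$ denote the root mean square over $U$. Let $F_t(k)$ be the number of the first $k$ clusters which receive B in period $t$, minus its expectation. Then $F_1(k)=F_T(k)=0$, and counting the lattice points in $(x_{T-t}(k),x_S(k)]$ gives
\begin{equation}\label{a:saw}
F_t(k)=e(x_{T-t}(k))-e(x_S(k)),\qquad 2\le t\le T-1.
\end{equation}
Note also that $\|e(\alpha)-e(\alpha')\|^2=\psi(d)$, where $d$ is the fractional part of $\alpha-\alpha'$.

\subsection*{An inequality for the rounding errors}

\begin{lemma}\label{l:key}
Let $0\le\kappa_0\le\kappa<1$ and $c=1-\kappa$, and put $b(a)=a/\{1-\kappa_0(1-a)\}$. Let $\alpha_0,\dots,\alpha_n$ be real step functions on $(0,1)$. For $t=1,\dots,n$ put
\[
X_t(a)=e(\alpha_t(a))-e(\alpha_0(a)),\qquad A_t=\int_0^1X_t\,da,\qquad B_t=\int_0^1X_t\,db.
\]
Then
\[
\Lambda:=\sum_t\|A_t\|^2-\frac1T\Big\|\sum_tA_t\Big\|^2+\frac cT\Big\|\sum_tB_t\Big\|^2\le v(\kappa/T).
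\]
\end{lemma}

\begin{proof}
\emph{Step 1: an auxiliary distribution function.} Define $g$ by $a=cb(a)+\kappa g(a)$, taking $g(a)=a$ if $\kappa=0$. Then $b$ is concave and $g$ is convex. Both equal 0 at 0 and 1 at 1, so $g\le a\le b$. Moreover $g\ge ab$. This is clear if $\kappa=0$, and otherwise follows from
\[
\kappa(g-ab)=a-b\{1-\kappa(1-a)\}\ge0 .
\]
Hence $g$ is strictly increasing and $g\ge a^2$. Using $b-a=\kappa(b-g)$ and $cb\le a$, we obtain
\begin{equation}\label{a:i}
c(b^2-g)\le cb(b-a)=\kappa cb(b-g)\le\kappa ab(1-a)\le\kappa g(1-g).
\end{equation}
Using $1-g\le1-a^2\le2(1-a)$, we obtain
\begin{equation}\label{a:ii}
2(g-a^2)=2(g-cab-\kappa ag)\ge2\kappa g(1-a)\ge\kappa g(1-g).
\end{equation}

\emph{Step 2: an upper bound for $\Lambda$.} Put $G_t=\int X_t\,dg$, so that $A_t=cB_t+\kappa G_t$. Convexity of the squared norm gives
\begin{align}
T\Lambda&=\sum_{t<t'}\left(\|A_t-A_{t'}\|^2-c\|B_t-B_{t'}\|^2\right)+\sum_t\left(2\|A_t\|^2+nc\|B_t\|^2\right)\nonumber\\
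&\le\kappa\sum_{t<t'}\|G_t-G_{t'}\|^2+\sum_t\left(2\|A_t\|^2+nc\|B_t\|^2\right).\label{a:up}
\end{align}

\emph{Step 3: a lower bound for $v$.} Given reals $\beta_0,\dots,\beta_n$, let $y_2\le\dots\le y_{T-1}$ be the fractional parts of the $\beta_t-\beta_0$ in order, and let $y_1=0$, $y_T=1$. Take $w=\kappa/T$ in \eqref{a:Phi}. Theorem~\ref{t:free} gives $\Phi(y)\le v(\kappa/T)$, that is,
\[
\kappa\sum_{1\le t<t'}\|e(\beta_t)-e(\beta_{t'})\|^2+(2+nc)\sum_{t\ge1}\|e(\beta_t)-e(\beta_0)\|^2\le Tv(\kappa/T).
\]
Apply this with $\beta_t=\alpha_t(a_t)$, where $a_0,\dots,a_n$ are independent of each other and of $U$. Give $a_1,\dots,a_n$ the distribution function $g$, and give $a_0$ the distribution function $(2\iota+ncb)/(2+nc)$, where $\iota(a)=a$. Taking expectations yields
\begin{equation}\label{a:low}
\kappa\sum_{t<t'}\|G_t-G_{t'}\|^2+\sum_t\left\{(n-1)\kappa\sigma_t^2+2\Delta_t(\iota)+nc\Delta_t(b)\right\}\le Tv(\kappa/T),
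\end{equation}
where
\begin{align*}
\sigma_t^2&=\tfrac12\iint\|e(\alpha_t(a))-e(\alpha_t(a'))\|^2\,dg(a)\,dg(a'),\\
\Delta_t(m)&=\iint\|e(\alpha_t(a))-e(\alpha_0(a'))\|^2\,dg(a)\,dm(a').
\end{align*}
By \eqref{a:up} and \eqref{a:low}, it suffices to prove, for each $t$, that
\begin{equation}\label{a:two}
c\{\|B_t\|^2-\Delta_t(b)\}\le\kappa\sigma_t^2,\qquad 2\{\|A_t\|^2-\Delta_t(\iota)\}\le-\kappa\sigma_t^2,
\end{equation}
since $n$ times the first inequality can then be added to the second.

\emph{Step 4: reduction to indicator functions.} We use a cut decomposition, a standard device in metric geometry \citep{DL}. If $\sum\lambda_k=0$, then
\[
\Big\|\sum\lambda_ke_k\Big\|^2=-\sum_{k<k'}\lambda_k\lambda_{k'}\|e_k-e_{k'}\|^2
\]
in any inner product space. So every term in \eqref{a:two} is a fixed linear combination of squared distances $\|e(\alpha)-e(\alpha')\|^2$.

Let $\chi$ be the indicator of the arc of $\mathbb R/\mathbb Z$ running from one uniform random point to a second, independent, one. Then $\E\{\chi(\alpha)-\chi(\alpha')\}^2=2\psi(d)=2\|e(\alpha)-e(\alpha')\|^2$. It is therefore enough to prove \eqref{a:two} with $e$ replaced by an arbitrary fixed function $\chi$ with values in $\{0,1\}$.

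\emph{Step 5: the indicator case.} Let $m$ be $\iota$ or $b$, and regard $m$ and $g$ as probability measures. Put $H=\{a:\chi(\alpha_t(a))=1\}$ and $H_0=\{a:\chi(\alpha_0(a))=1\}$. Then $\|\int X_t\,dm\|^2=M^2$, where $M=m(H_0)-m(H)$, and
\[
\sigma_t^2=g(H)\{1-g(H)\},\qquad \Delta_t(m)=g(H)\{1-m(H_0)\}+\{1-g(H)\}m(H_0).
\]
Replacing $\chi$ by $1-\chi$ changes none of these three quantities, so we may assume that $M\ge0$.

Choose $a\in[0,1]$ with $g(a)=1-g(H)$, so that $\sigma_t^2=g(a)\{1-g(a)\}$. As $m$ is concave and $g$ is convex, the density $dm/dg$ is non-increasing. Among sets with the same $g$-measure as $H$, the interval $(a,1)$ thus has the least $m$-measure. Hence $m(H)\ge1-m(a)$, and so $0\le1-m(H_0)\le m(a)-M$. Since $1-2g(H)\le g(a)\le m(a)$,
\[
g(a)-\Delta_t(m)=\{1-2g(H)\}\{1-m(H_0)\}\le m(a)\{m(a)-M\}\le m(a)^2-M^2 .
\]
Therefore $M^2-\Delta_t(m)\le m(a)^2-g(a)$. Combining this with \eqref{a:i} for $m=b$, and with \eqref{a:ii} for $m=\iota$, gives \eqref{a:two}.
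\end{proof}

\subsection*{Proof of the bounds in Theorem~\ref{t:whole}}

Let $p_*=0$ in case (a) and $p_*=p_C$ in case (b), and put $\delta=p_1-p_*$. In case (b) we have $F_t(C)=0$, so in both cases $p_*F_t(C)=r(p_*)F_t(C)=0$.

The rounding changes $\bar D_t$ by $\sum_ip_i\{F_t(i)-F_t(i-1)\}$, and changes $h$ by $\sum_t\sum_ir_i\{F_t(i)-F_t(i-1)\}$. If $\delta=0$, both changes vanish. Since $\E\hat\xi=\xi$, equation \eqref{e:V} then gives $\E\V(\hat\xi)=\V(\xi)$.

Suppose that $\delta>0$. Put $\kappa=Tw_1$, so that $c=c_0/(1+\nu p_1)\le R$, and define
\[
\delta_r=r(p_1)-r(p_*)=\frac{c\delta}{1+\nu p_*}\le c\delta,\qquad b(a)=\frac{r(p_*+a\delta)-r(p_*)}{\delta_r}.
\]
This $b$ has the form required in Lemma~\ref{l:key}, with $\kappa_0=\nu\delta/(1+\nu p_1)\le1-c=\kappa$.

Let $k(a)$ be the number of clusters with $p_i>p_*+a\delta$, and put
\[
A_t=\int_0^1F_t(k(a))\,da,\qquad B_t=\int_0^1F_t(k(a))\,db(a),\qquad 2\le t\le T-1.
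\]
We have $k(a)\ge i$ exactly when $a<(p_i-p_*)/\delta$. So the change in $\bar D_t$ is $\delta A_t$, and the change in $h$ is $\delta_r\sum_tB_t$. Equation \eqref{e:V} and $\E\hat\xi=\xi$ now give
\[
\V(\xi)-\E\V(\hat\xi)=\delta^2\Big\{\sum_t\|A_t\|^2-\frac1T\Big\|\sum_tA_t\Big\|^2\Big\}+\frac{\delta_r^2}{TR}\Big\|\sum_tB_t\Big\|^2 .
\]
Here $\delta_r^2/R\le c\delta^2$. By \eqref{a:saw}, Lemma~\ref{l:key} applies to the $n$ periods $t=2,\dots,T-1$, and the right-hand side is at most $\delta^2v(w_1)$. Some outcome $\hat\xi$ of positive probability is at least as good as the average. Together with $v(w_1)\le\V^*$, this proves (a) and (b). \qed

\subsection*{Sharpness}

For (a), let all sizes be equal, with $w_i=w>0$. Let $m^*$ be the value of $\bar D$ for the nested design. Every $P_\ell$ is positive, so $m^*$ maximizes $\Phi$ at an interior point of the simplex. As $\Phi$ is quadratic,
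\[
\Phi(y)=v(w)-(y-m^*)^T(I-wJ)(y-m^*)\qquad\text{whenever }y_1=0,\ y_T=1.
\]
Suppose that $(C-1)P$ has integer entries. For any allocation, $y=C\bar D-(C-1)m^*$ is then an integer vector with $y_1=0$ and $y_T=1$. Since $\psi\le0$ on the integers, $\Phi(y)\le0$. But $y-m^*=C(\bar D-m^*)$, so
\[
\V=\Phi(\bar D)=v(w)-C^{-2}\{v(w)-\Phi(y)\}\le(1-C^{-2})v(w)=(1-p_1^2)\V^* .
\]
For every $S$ and every rational $w\in(0,T^{-1})$, the integrality condition holds for infinitely many $C$.

For (b), take $\rho=0$, so that $\V=\frac12\sum P_\ell P_{\ell'}|\ell-\ell'|$. If $K$ is uniform and $N_2=\dots=N_C$, then $P_\ell=(1-\delta)/S+\delta\xi_{1\ell}$, where $\delta=p_1-p_C$. Hence, apart from a constant, $\V$ equals
\[
\frac{\delta(1-\delta)}S\sum_{\ell,\ell'}\xi_{1\ell}|\ell-\ell'|+\frac{\delta^2}2\sum_{\ell,\ell'}\xi_{1\ell}\xi_{1\ell'}|\ell-\ell'| .
\]
The first term is maximal for any division of cluster 1 between sequences 1 and $S$. The second is zero for every allocation, but equals $\delta^2n/4=\delta^2v(0)$ when cluster 1 is divided equally between these two sequences. So every allocation with this $K$ falls short of $\V_K^*$ by at least $\delta^2v(0)$. \qed

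\section*{Appendix D: {\large cluster-balanced designs}}

Put $y=TW$. The design with every $\xi_{i\ell}=1/S$ is cluster-balanced, and has $\pi_j=j/S$ and $\varphi_j=Wj/S$. By \eqref{e:sym},
\begin{equation}\label{a:u}
\V^*_{\rm bal}\ge\V_u:=\frac n{12}\left(2-y+\frac2S\right).
\end{equation}

\subsection*{Proof of Theorem~\ref{t:bal}(a)}

From \eqref{e:v} and \eqref{a:u},
\[
\frac{3S}{2T}\V_u-v(W)=\frac n{12}(S-2)W\left(\frac32-SW\right)\ge0 .
\]
As $v(w_1)\le v(W)$, the bound follows from Theorem~\ref{t:whole}(b). In the extremal case for that result the loss is $\delta^2v(0)$, while $\V^*_{\rm bal}\to\V_u=2Tv(0)/(3S)$ as $\delta\to0$. The constant therefore cannot be reduced. \qed

\subsection*{Proof of Theorem~\ref{t:bal}(b)}

If $S=2$, then $\V_u=\V^*$, so let $S\ge3$. Every design has $\varphi_j\le\min(\pi_j,y)/T$. Hence
\[
j\varphi_j-\tfrac12\pi_j^2\le\Gamma(j/T),\qquad\text{where }\Gamma(u)=\tfrac12\{u^2-(u-y)_+^2\}.
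\]
The function $\Gamma$ is convex and non-negative on $[0,1]$, so $\Gamma(j/T)$ is at most its mean over $[(j-1)/T,(j+1)/T]$. Summing over $j\in\mathcal J$, and using $x_+^3\ge x^3$, gives
\[
\V^*\le\frac n4\left(1-\frac{ny}T\right)+\frac T{12}\left\{\Big(\frac nT\Big)^3-\Big(\frac nT-y\Big)^3\right\}\le\frac n{12}\left(3-3y^2+y^3+\frac2n\right).
\]
With \eqref{a:u}, this shows that $\V^*_{\rm bal}/\V^*\ge\min(\eta,n/S)$. The minimum is $\eta$, because $n/S\ge2/3>\eta$.

For the converse, fix $0<y<1$. Take clusters of sizes $L^2$ and 1, with $\lambda=L$, and let $L\to\infty$ while the proportion of individuals in the large clusters tends to $y$. Then $w_i\to1/T$ for the large clusters and $w_i\to0$ for the small ones. By \eqref{e:Vstar},
\[
\V^*\to\frac n4\left(1-\frac{ny}T\right)+\sum_{j\in\mathcal J}\Gamma(j/T).
\]
This limit is asymptotic to $S(3-3y^2+y^3)/12$ as $S\to\infty$.

The large clusters form a vanishing fraction of all the clusters. In a symmetric cluster-balanced design, the small clusters are therefore spread uniformly in the limit, and $\varphi_j=\{\pi_j-(1-y)j/S\}/T+o(1)$. Maximizing each term of \eqref{e:sym} over $\pi_j$ gives
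\[
\limsup_{L\to\infty}\V^*_{\rm bal}\le\frac n4\left(1-\frac{ny}T\right)+\left(\frac1{2T^2}-\frac{1-y}{ST}\right)\frac{S(S-1)(S-2)}6 .
\]
The right-hand side is asymptotic to $S(2-y)/12$ as $S\to\infty$. Taking $y$ to be the minimizer in the definition of $\eta$, which is $0.322\ldots$, completes the proof. \qed

\end{document}
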